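\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Chaos without Dissipation in the Perturbed Sine-Gordon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35, 37}

\begin{abstract}
In \cite{Li04}, Li obtained Bernoulli shift dynamics for a forced and
damped sine-Gordon equation. Here the damping is removed. For small periodic
forcing with a simple Melnikov zero, and for most frequencies, the resulting
Hamiltonian equation has a compact invariant set of positive topological
entropy. Its solutions follow the two homoclinic loops for all time, and
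their itineraries have entropy $\log 2-o(1)$ per loop.
\end{abstract}

\maketitle

\section{Introduction}

A wave in a medium that oscillates in time can behave erratically, even if
the medium at rest obeys an integrable equation. Proofs of this usually rely
on friction. Holmes and Marsden \cite{HM81} treated a damped beam, and Berti
and Carminati \cite{BC02} treated damped beam and sine-Gordon equations; see
also \cite{FG08} for infinite systems of oscillators modeled on the beam. Li
\cite{Li04} applied his shadowing theorem \cite{Li03} to a
quasi-periodically forced sine-Gordon equation and found a Bernoulli shift
of tori. He needs damping to turn the infinitely many neutral modes into
stable ones.

Without damping, every trip around a homoclinic loop can feed energy into
the neutral modes, and nothing removes it. Shatah and Zeng \cite{SZ03}
constructed orbits homoclinic to the center manifold for conservative
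equations. Gr\'ebert, J\'ez\'equel and Thomann \cite{GJT} followed
Klein-Gordon solutions around a loop finitely many times. Giuliani, Guardia,
Martin and Pasquali \cite{GGMP} found horseshoes in normal forms of
Hamiltonian equations, which true solutions follow for a long but finite
time. They point out that the elliptic directions stand in the way of
persistence.

In this article we prove chaos for all time in Li's equation with \emph{zero}
damping, for every wave speed in his range (Theorem \ref{chaos}). For forcing
of size $\e$, the Poincar\'e map has topological entropy at least
$C^{-1}/\log(1/\e)$. We know of no earlier proof of positive entropy for
this Hamiltonian problem. The theorem has three restrictions which the
damped one does not have. The forcing is periodic, a set of frequencies of
small measure is excluded, and we obtain a factor map onto a subshift of
almost full entropy instead of a conjugacy with the full shift.

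The proof builds long periodic chains of loops. A period $N$ allows
$2^{N/T}$ itineraries, where $T$ is the time spent per loop. We show that the
chains essentially involve only $N^{0.91}$ Fourier modes. Hence very many
chains have almost the same Cauchy data. These can be joined in any order
into much longer chains, and the argument repeats.

Several ingredients are borrowed. Selecting many orbit segments with nearby
endpoints is Katok's idea in the hyperbolic setting \cite{Ka80}.
Concatenation on infinitely many scales is used for a one-dimensional center
in \cite{BBD16}. Newton's method with exclusion of parameters comes from
Craig and Wayne \cite{CW93}, eigenvalue variation from \cite{We81}
\cite{BB13}, and conjugation by exponential weights from \cite{CT73}.

Section 2 formulates the problem. Section 3 collects what we need from the
integrable equation. Section 4 inverts the linearization along a long chain
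of loops. Section 5 proves the existence of chaos.

\section{Formulation of the Problem}

The equation of \cite{Li04} is
\begin{equation}
u_{tt}=c^2u_{xx}+\sin u+\e\,[-au_t+bu_{txx}+f(\om t)\,g(u)]\ ,\qquad
g(u)=\sin u-u\ , \label{PSG}
\end{equation}
where $\frac12<c<1$, and $u$ is odd and $2\pi$-periodic in $x$. The chaos
theorem there requires $a>0$ and $b=0$. We take
\[
a=b=0\ ,
\]
and we let $f$ be real analytic and $2\pi$-periodic. This includes the
forcing of \cite{Li04} when its frequencies are commensurate.

The nonlinearity is globally Lipschitz, so (\ref{PSG}) is well posed for all
$t\in\mathbb{R}$ in the odd subspace of $H^1\times L^2$. At $u=0$, the mode
$\sin x$ has the exponents $\pm\sg$, where $\sg=\sqrt{1-c^2}$. Each mode
$\sin kx$ with $k\ge2$ oscillates with the frequency
$\Omega_k=\sqrt{c^2k^2-1}$. The derivative of the Poincar\'e map is a compact
perturbation of an isometry. Thus no invariant set is hyperbolic, and the
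usual shadowing lemmas do not apply.

\section{Integrable Theory}

For $\e=0$, there are two orbits $\pm U$ homoclinic to $0$ \cite{Li04}:
\[
U(t,x)=4\arctan\Big[\frac{\sg}{c}\,\mathrm{sech}(\sg t)\sin x\Big]\ .
\]
For some $\delta>0$, $U$ is holomorphic in
$|\mathrm{Im}\,t|<\delta(1+|\mathrm{Re}\,t|)$, $|\mathrm{Im}\,x|<\delta$,
and it is $O(e^{-\sg|\mathrm{Re}\,t|})$ there. Put
\[
L_U=\pa_t^2-c^2\pa_x^2-\cos U\ ,\qquad
\|\phi\|_{\mathcal E}=\sup_t\big(\|\phi_t(t)\|_{L^2}+\|\phi_x(t)\|_{L^2}\big)\ .
\]

\begin{lemma}\label{fred}
For every $\phi\in H^2$ which is odd in $x$ and compactly supported in $t$,
there is a number $\alpha$ such that
\[
\|\phi-\alpha U_t\|_{\mathcal E}\le C\int\|L_U\phi(t)\|_{L^2}\,dt\ .
\]
\end{lemma}

\noindent Proof: Write $L_U=L_\infty-Q$, where
$Q=\cos U-1=O(e^{-2\sg|t|})$. Let $E$ be convolution in $t$ with
$-e^{-\sg|t|}/(2\sg)$ on the first mode, and with
$1_{t>0}\sin(\Omega_kt)/\Omega_k$ on the mode $k\ge2$. Then $E$ is bounded
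from $L^1_tL^2_x$ to $\mathcal E$, and
\begin{equation}
\phi-EQ\phi=EL_U\phi\ ,\qquad U_t-EQU_t=0\ . \label{EQ}
\end{equation}
Let $X$ have the norm $\|e^{-\sg|t|}\phi\|_{L^2_{t,x}}$. Multiplication by
$Q$ maps $X$ into $L^1_tL^2_x$, and $\mathcal E$ embeds compactly in $X$.
Therefore $1-EQ$ is a Fredholm operator on $X$.

Suppose that $\psi=EQ\psi$. Then $\psi\in\mathcal E$ and $L_U\psi=0$. Let
$h$ be the coefficient of $\sin x$ in $Q\psi$. If
$\int e^{-\sg t}h\,dt=0$, the coefficient of $\sin x$ in $\psi$ equals
$\int_{-\infty}^t\sg^{-1}\sinh(\sg(t-t'))h(t')\,dt'$. Then
$m(t)=\sup_{t'\le t}\|\psi(t')\|_{L^2}$ satisfies $m(t)\le Ce^{2\sg t}m(t)$.
So $\psi$ vanishes for very negative $t$, and hence for all $t$. This shows
that the kernel of $1-EQ$ is spanned by $U_t$.

Consequently $\|\phi-\alpha U_t\|_X\le C\|EL_U\phi\|_X$ for some $\alpha$.
Inserting this into (\ref{EQ}) gives the bound in $\mathcal E$. Q.E.D.

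\medskip
Put $U_0(s,x)=U(s/\om,x)$. The Melnikov function is
\[
M(\theta,\om)=\int_{-\infty}^{\infty}\int_0^{2\pi}
f(s+\theta)\,g(U_0)\,\pa_sU_0\,dx\,ds\ .
\]
Our only further assumption is the following.
\begin{quote}
(M) For the frequency $\om_*>0$, $M(\cdot,\om_*)$ has a simple real zero.
\end{quote}
For example, $f=\cos$ gives
\[
M=\om\sin\theta\int_{-\infty}^\infty\cos\om t\int_0^{2\pi}
\big(1-\cos U-\tfrac12U^2\big)\,dx\,dt\ .
\]
The integral is analytic in $\om$ and negative at $\om=0$. In this case (M)
holds for all $\om_*$ outside a discrete set.

By (M), the zero continues to a holomorphic function $\theta_*(\om)$ near
$\om_*$. In the time $s=\om t-\theta_*(\om)$, equation (\ref{PSG}) reads
\begin{equation}
F(u):=\Box u-\sin u-\e f_*g(u)=0\ ,\qquad \Box=\om^2\pa_s^2-c^2\pa_x^2\ ,
\label{F}
\end{equation}
where $f_*(s)=f(s+\theta_*(\om))$. We write $\ip{\cdot}{\cdot}$ for the
bilinear $L^2$ pairing in $(s,x)$. Fix $\zeta=\hat\zeta(s)\sin x$, with
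$\hat\zeta$ real, smooth and supported in $[-1,1]$, such that
$\ip{\zeta}{\pa_sU_0}\ne0$ at $\om_*$.

For an interval $I$, let $\DD(I)$ be the complex disc with the same center
and with radius $|I|$. Fix a short interval $I_0$ centered at $\om_*$, so
that on a neighborhood of the closure of $\DD(I_0)$, the functions
$\theta_*$ and $U_0$ are holomorphic in $\om$, and
\[
M':=\pa_\theta M(\theta_*(\om),\om)\ne0\ ,\qquad \ip{\zeta}{\pa_sU_0}\ne0\ .
\]
The time per loop will be
\begin{equation}
T=2\pi p\ ,\qquad p=\lceil C_0\log(1/\e)\rceil\ , \label{T}
\end{equation}
where $C_0$ is so large that $\exp(-\sg T\,\mathrm{Re}(1/\om)/8)\le\e^3$ on
$\DD(I_0)$. Let $\chi(s)$ be a cutoff with bounded derivatives, equal to $1$
for $|s|\le T/8$ and to $0$ for $|s|\ge T/4$. Let $U_j$, $\chi_j$, $\zeta_j$
be the translates of $U_0$, $\chi$, $\zeta$ by $jT$. The chain of loops with
the itinerary $w\in\{-1,1\}^{\mathbb Z}$ is
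\[
u^0_w=\sum_jw_j\chi_jU_j\ .
\]

For $u=\sum u_k(s)e^{ikx}$ and $\rho\ge0$, define
\[
\|u\|_\rho=\sup_k\,(1+|k|)^4e^{\rho|k|}\|u_k\|_{L^\infty}\ ,\qquad
|u|_\rho=\|u\|_\rho+\|u_s\|_\rho+\|u_{ss}\|_\rho+\|u_{xx}\|_\rho\ .
\]
We have $\|uv\|_\rho\le C\|u\|_\rho\|v\|_\rho$. Thus $F$ is holomorphic from
$|\cdot|_\rho$ to $\|\cdot\|_\rho$, with bounds on bounded sets that do not
depend on $\rho$. Each of the four terms of $|\cdot|_\rho$ is a supremum.
Hence, if functions with $|\cdot|_\rho\le\delta$ are joined in $s$ with
matching Cauchy data, the result has $|\cdot|_\rho\le4\delta$.

From now on $\e>0$ is small. Constants $C$ depend only on the fixed data
$c$, $f$, $I_0$, $\zeta$ and $C_0$. The notation $X\lesssim Y$ means
$X\le CT^CY$. We have not tried to optimize any exponent.

\section{Linear Theory along a Chain of Loops}

Let $N$ be a multiple of $T$, and put
\[
K=\lfloor N^{0.91}\rfloor\ ,\qquad \rho=N^{-0.9}\ ,\qquad \rho'=N^{-0.001}\ .
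\]
Let $I\subset I_0$ be an interval with $|I|\ge N^{-0.001}$. Let $w$ have
period $N/T$, and let $u=u^0_w+y$. We assume that $y$ is odd in $x$,
$N$-periodic in $s$, holomorphic in $\om\in\DD(I)$ and real for real $\om$,
and that
\begin{equation}
|y|_{\rho'}\le\e^{0.9}\ \mbox{ on }\DD(I)\ ,\qquad
\|\pa_\om y\|_0\le\e^{0.9}\ \mbox{ on }I\ . \label{y}
\end{equation}
We treat two cases together.
\begin{itemize}
\item[(I)] $\e^{-0.001}\le N\le2\e^{-0.001}$ and $y=0$. Here we put
$P\psi=\sum_j\ip{\psi}{\zeta_j}\zeta_j$ and $\kappa=1$.
\item[(II)] $N\ge\e^{-1000}$ and $\|F(u)\|_0\le\e^3$. Here we put $P=0$ and
$\kappa=\e^{0.1}$.
\end{itemize}
In case (I), the artificial term $P$ keeps the loops from sliding in time.
In case (II), the forcing does this.

Let $\Pi$ be the projection onto the modes $|k|\le K$, and let
\[
V=\cos u+\e f_*g'(u)\ ,\qquad L=\Pi(\Box-V+P)\Pi\ .
\]
Then $\|V\|_{\rho'}+\|V_s\|_{\rho'}\le C$. The operator $L$ acts on odd,
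$N$-periodic functions in the range of $\Pi$. For real $\om$ it is
self-adjoint with compact resolvent. A norm without a subscript is the $L^2$
norm over one period in $(s,x)$, or the corresponding operator norm. Put
\[
\xi=\e^{0.9}+K^{-1}\ ,\qquad Z=\bigcup_j\{\,|s-jT-T/2|\le1\,\}\ .
\]
In both cases, $\xi/\kappa^2$ is bounded by a positive power of $\e$. The
first lemma says that an almost null vector of $L$ is visible on $Z$, midway
between the loops.

\begin{lemma}\label{obs}
Let $\om\in I$, and let $\psi=\Pi\psi$ be a real solution of
$L\psi=-\mu\psi_{xx}$ with $|\mu|\le K^{-2}$. Then
\[
\kappa\|\psi\|_{H^1}\lesssim\|\psi\|_{H^1(Z)}\ ,\qquad
\|P\psi\|\lesssim\xi\|\psi\|_{H^1}\ .
\]
\end{lemma}

\noindent Proof: Let $J_j=\{|s-jT|\le T/2+1\}$. Let $n_j$ and $z_j$ be the
space-time $H^1$ norms of $\psi$ on $J_j$ and on $J_j\cap Z$. We have
\begin{equation}
(\Box-V)\psi+P\psi=h:=-\mu\psi_{xx}-(1-\Pi)(V\psi)\ ,\qquad
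\|h\|_{L^2(J_j)}\le Cn_j/K\ . \label{h}
\end{equation}
In case (I), pair (\ref{h}) with $\chi_j\pa_sU_j$. Since
$(\Box-V)(\chi_j\pa_sU_j)=O(\e)$, we obtain
\begin{equation}
|\ip{\psi}{\zeta_j}|\lesssim\xi n_j\ . \label{beta}
\end{equation}
This proves the second assertion.

Let $\eta_j$ be a cutoff supported in $J_j$ and equal to $1$ for
$|s-jT|\le T/2$. Put $\phi=\eta_j\psi$. Then
\begin{equation}
(\Box-V)\phi=\eta_j(h-P\psi)+\om^2(2\eta_j'\psi_s+\eta_j''\psi)\ ,
\label{cut}
\end{equation}
and the last term is supported in $Z$. On $J_j$ we have
$V=\cos U_j+O(\e^{0.9})$. Lemma \ref{fred} therefore gives $\alpha_j$ with
\begin{equation}
\|\phi-\alpha_j\pa_sU_j\|_{\mathcal E}\lesssim z_j+\xi n_j\ . \label{al}
\end{equation}
We claim that
\begin{equation}
|\alpha_j|\lesssim\kappa^{-1}z_j+\xi n_j\ . \label{al2}
\end{equation}
In case (I), this follows by pairing $\phi-\alpha_j\pa_sU_j$ with $\zeta_j$
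and using (\ref{beta}). In case (II), integration by parts gives
\[
\e\ip{f_*'g(u)}{\phi}=\ip{F(u)}{\phi_s}+\ip{u_s}{(\Box-V)\phi}\ .
\]
On $Z$ we have $u_s=y_s=O(\e^{0.9})$. By (\ref{h}), (\ref{cut}) and
$K^{-1}\le\e^3$, the right side is $\lesssim\e^3n_j+\e^{0.9}z_j$ in absolute
value. On $J_j$ we have $g(u)=w_jg(U_j)+O(\e^{0.9})$, so (\ref{al}) gives
\[
|\ip{f_*'g(u)}{\phi}-w_j\alpha_jM'|\lesssim
\e^{0.9}|\alpha_j|+z_j+\xi n_j\ .
\]
Since $M'\ne0$, this proves (\ref{al2}).

On $J_j\setminus Z$ we have $\phi=\psi$. Thus (\ref{al}) and (\ref{al2})
yield $n_j\lesssim\kappa^{-1}z_j+\xi n_j$. Absorb the last term, square, and
sum over $j$. Q.E.D.

\medskip
Next we show that small eigenvalues move monotonically with $\om$. Let
$A=|\pa_x|$, which is invertible on odd functions.

\begin{lemma}\label{weg}
For all $\om\in I$ outside a set of measure at most $CN^{-0.009}$, the
operator $L$ is invertible and $\|AL^{-1}A\|\le N^{1.01}K^2$.
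\end{lemma}

\noindent Proof: The operators $A^{-1}LA^{-1}$ form a self-adjoint
holomorphic family with fixed domain and compact resolvent. Their
eigenvalues $\mu_1\ge\mu_2\ge\cdots$ are therefore continuous and piecewise
analytic in $\om$ \cite[Ch.~VII]{Kato}. Wherever $\mu=\mu_i$ is analytic,
there is a real $\psi\ne0$ with $L\psi=-\mu\psi_{xx}$ and
\begin{equation}
\mu'\|\psi_x\|^2=-2\om\|\psi_s\|^2-\ip{V_\om\psi}{\psi}\ . \label{HF}
\end{equation}
We claim that
\begin{equation}
|\mu|\le K^{-2}\quad\Longrightarrow\quad\mu'\le-N^{-0.001}\ . \label{mono}
\end{equation}

Consider the energy
$e(s)=\int_0^{2\pi}[\om^2\psi_s^2+(c^2-\mu)\psi_x^2-V\psi^2]\,dx$. Multiplying
the eigenvalue equation by $\psi_s$ and by $\psi$, we find
\[
e'=-\int_0^{2\pi}(V_s\psi^2+2\psi_sP\psi)\,dx\ ,\qquad
\int_0^Ne\,ds=2\om^2\|\psi_s\|^2-\ip{P\psi}{\psi}\ .
\]
Let $\ell(s)$ be the continuous $T$-periodic function which equals $s$ for
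$|s|\le T/2-1$ and is affine on each component of $Z$. Then
$1-\ell'=\frac T2 1_Z$, so $\frac T2\int_Ze=\int e+\int\ell e'$ over one
period. Hence (\ref{HF}) becomes
\begin{equation}
\om\mu'\|\psi_x\|^2=-\frac T2\int_Ze\,ds
-\ip{(\om V_\om+\ell V_s)\psi}{\psi}-\ip{P\psi}{\psi+2\ell\psi_s}\ .
\label{vir}
\end{equation}
The operator $\om\pa_\om+(s-jT)\pa_s$ annihilates $U_j$. By (\ref{y}),
$|\om V_\om+\ell V_s|\lesssim\e^{0.9}$. With Lemma \ref{obs}, this shows
that the last two terms of (\ref{vir}) are $\lesssim\xi\|\psi\|_{H^1}^2$ in
absolute value.

Let the subscript $1$ denote the coefficient of $\sin x$. Then
\[
\om^2\psi_1''-(\sg^2+\mu)\psi_1=((V-1)\psi-P\psi)_1\ .
\]
Within distance $T/4-1$ of $Z$ we have $P\psi=0$ and $V-1=O(\e^{0.9})$. The
Green's function of the left side decays exponentially, and by (\ref{T}) its
tail beyond that distance has $L^1$ norm $O(\e^3)$. Therefore
$\|\psi_1\|_{L^2(Z)}\le C\e^{0.9}\|\psi\|$. Since $4c^2>1$, the energy on
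$Z$ is positive definite apart from the first mode, and so
\[
\int_Ze\,ds\ge C^{-1}\|\psi\|_{H^1(Z)}^2-C\e^{1.8}\|\psi\|^2\ .
\]
Lemma \ref{obs} and (\ref{vir}) now give $\mu'\le-\kappa^2/(CT^C)$. In both
cases this implies (\ref{mono}).

In Fourier variables $e^{i(\nu s+kx)}$, $\nu\in\frac{2\pi}N\mathbb Z$, the
form $\ip{L\psi}{\psi}+\|\psi_x\|^2$ is bounded above by the diagonal form
with symbol $Ck^2-\om^2\nu^2$. By the min-max principle, $\mu_i<-1$ on all
of $I$ once $i>CNK^2$. Put $\mu_*=N^{-1.01}K^{-2}$. For each remaining $i$,
(\ref{mono}) shows that $\{|\mu_i|\le\mu_*\}$ has measure at most
$2\mu_*N^{0.001}$. Summing over $i$ proves the lemma. Q.E.D.

\medskip
A direct use of exponential weights would now give a strip of analyticity of
width roughly $1/N$. That is too narrow, because the number of modes must be
much smaller than the number of loops. The next lemma reaches the width
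$N^{-0.9}$. The reason is that high resonant modes interact mainly through
the part of $V$ that travels at the speed $c$, and this part is small for
most $\om$.

\begin{lemma}\label{inv}
There is a set of good points $\om_0\in I$, whose complement in $I$ has
measure at most $N^{-0.005}|I|$, with the following property. For every
complex $\om$ with $|\om-\om_0|<3N^{-20}$, $L$ is invertible and
\[
|L^{-1}h|_\rho\le N^{15}\|h\|_\rho\qquad\mbox{for all }h=\Pi h\ .
\]
\end{lemma}

\noindent Proof: Put $\Theta=N^{0.2}$ and $\la=4\Theta\rho=4N^{-0.7}$. Write
$V=\sum V_q(s)e^{iqx}=\sum\hat V(\nu,q)e^{i(\nu s+qx)}$.

\emph{Step 1: the good points.} For $q\ne0$, let $E_q(\om)$ be the sum of
$|\hat V(\nu,q)|^2$ over all $\nu$ with $|\,\om|\nu|-c|q|\,|\le2\la$. For
fixed $(\nu,q)$, this inequality holds on a set of $\om\in I$ of measure at
most $C\la$, since it forces $|\nu|\ge C^{-1}$. By Cauchy's formula,
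$\sup_I|\hat V(\nu,q)|^2$ is at most $C$ times its mean over the circle of
radius $\frac34|I|$ about the center of $I$. Parseval's identity gives
\[
\int_I\sum_{q\ne0}q^4E_q\,d\om\le
C\la\sup_{\DD(I)}\sum_qq^4\|V_q\|_{L^\infty}^2\le C\la\ .
\]
Call $\om_0$ good if the conclusion of Lemma \ref{weg} holds there and
$\sum q^4E_q\le\la N^{0.01}$. The other points have measure at most
$CN^{-0.009}\le N^{-0.005}|I|$. In Steps 2--4 we work at a good point.

\emph{Step 2: the weight.} Let $W$ be the Fourier multiplier
$W(k)=\exp(\max(\rho|k|,1))$. It commutes with $\Box$ and $P$. Hence
$WLW^{-1}=L-B-B'$, where $B+B'$ has the matrix elements
\[
\hat V(\nu-\nu',q)\,\big(W(k)/W(k')-1\big)\ ,\qquad q=k-k'\ ,
\]
and $B$ consists of those with $|q|\le1/(2\rho)$. From $\|V\|_{\rho'}\le C$
we get $\|B'\|\le\exp(-N^{0.8})$. The elements of $B$ are at most
$2\rho|q||\hat V|$, and summing over $q$ the norms of the operators with
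fixed $q$ gives $\|B\|\le C\rho$. An element of $B$ vanishes unless $k$ and
$k'$ have the same sign and both exceed $1/(2\rho)$ in absolute value.

Let $H$ be the projection onto $1/(2\rho)<|k|\le K$, so that $B=HBH$. Split
$H=S+R$, where $S$ projects onto the sites with
$|c^2k^2-\om^2\nu^2|\le\Theta$.

\emph{Step 3: the resonant part of $B$.} A site of $S$ satisfies
$|\,c|k|-\om|\nu|\,|\le\la$. Given $(\nu,k)$ and $q$, there are thus at most
$CN\la$ sites $(\nu',k-q)$ in $S$. If $\nu$ and $\nu'$ have the same sign,
then $|\,\om|\nu-\nu'|-c|q|\,|\le2\la$. Otherwise
$|\nu-\nu'|\ge(C\rho)^{-1}$. By the Cauchy-Schwarz inequality, every row and
every column of $SBS$ has absolute sum at most
\[
C\rho(N\la)^{1/2}\sum_{q\ne0}|q|\big(E_q^{1/2}+\rho\|\pa_sV_q\|_{L^\infty}\big)
\le C\rho N^{0.505}\la\le CN^{-1.095}\ .
\]
Put $\tilde B=(S+\Theta^{-1}R)B(S+\Theta^{-1}R)$. Schur's test gives
\begin{equation}
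\|\tilde B\|\le CN^{-1.095}+C\rho/\Theta\le CN^{-1.095}\ . \label{B}
\end{equation}

\emph{Step 4: the weighted inverse.} Let $G=L^{-1}$. Multiplication by $V$
is bounded on $H^1$ in $x$, so $\|HA^{-1}\|+\|HVA^{-1}\|\le C\rho$. By Lemma
\ref{weg}, the operators $HGH$, $HVGH$ and $HVGVH$ have norm at most
$C\rho^2N^{1.01}K^2\le CN^{1.03}$. On the range of $R$, $\Box$ has an inverse
of norm at most $\Theta^{-1}$, and
\[
RG=\Box^{-1}R(1+VG)\ ,\qquad GR=(1+GV)R\Box^{-1}\ .
\]
It follows that $\|RGS\|=\|SGR\|\le CN^{1.03}\Theta^{-1}$. Substituting the
second identity into the first gives
$\|RGR\|\le\Theta^{-1}+CN^{1.03}\Theta^{-2}$. With $\Delta=S+\Theta R$ and
$\tilde G=\Delta G\Delta$, we conclude that $\|\tilde G\|\le CN^{1.03}$. By
(\ref{B}), $\|\tilde G\tilde B\|\le\frac12$. Since $B=\Delta\tilde B\Delta$,
\[
(L-B)^{-1}=G+\sum_{i\ge0}G\Delta\tilde B(\tilde G\tilde B)^i\Delta G\ .
\]
Here $\|G\|\le N^{2.83}$ and $2\Theta^2\|\tilde B\|\le1$, so this operator
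has norm at most $2N^{5.66}$. Including the small term $B'$, we obtain
$\|WGW^{-1}\|\le N^6$.

\emph{Step 5: the stated norms.} Let $\psi=Gh$. Then
$\|W\psi\|\le CN^{6.5}\|h\|_\rho$, and the equation gives
$\|W\psi_{ss}\|\le CK^2N^{6.5}\|h\|_\rho$. Sobolev's inequality in $s$, and
the equation once more, give
\[
|\psi|_\rho\le CK^8N^{6.5}\|h\|_\rho\le N^{14}\|h\|_\rho\ .
\]
For $|\om-\om_0|<3N^{-20}$, Cauchy's estimate shows that $L(\om)-L(\om_0)$
has norm at most $N^{-19}$ from $|\cdot|_\rho$ to $\|\cdot\|_\rho$. A Neumann
series completes the proof. Q.E.D.

\section{Existence of Chaos}

Define the scales
\[
N_0=T\ ,\qquad N_1=T\lceil\e^{-0.001}/T\rceil\ ,\qquad
N_{n+1}=N_n\lceil N_n^{10^6}\rceil\quad(n\ge1)\ ,
\]
and put $m_n=N_n/T$ and $\rho_n=N_n^{-0.9}$. For $n\ge1$, choose
$r_n\in(\frac12N_n^{-20},N_n^{-20}]$ so that $|I_0|/r_n$ is a power of $2$.
All intervals are taken half-open. A word $w\in\{-1,1\}^{m_n}$ is identified
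with its periodic extension, and it occupies the time interval
$[-T/2,N_n-T/2]$. Put $\I_0=\{I_0\}$ and $\W_0(I_0)=\{-1,1\}$.

\begin{lemma}\label{ind}
For each $n\ge1$ there is a family $\I_n$ of disjoint intervals of length
$r_n$, each $I'\in\I_n$ lying in some $I\in\I_{n-1}$, and there are sets of
words $\W_n(I')\subset\{-1,1\}^{m_n}$, such that the following hold.
\begin{enumerate}
\item The intervals of $\I_n$ cover each $I\in\I_{n-1}$ except for a
fraction at most $2N_n^{-0.005}$.
\item The words of $\W_n(I')$ are concatenations of words of $\W_{n-1}(I)$,
and
\[
\#\W_n(I')\ge\exp(-N_n^{0.94})\,(\#\W_{n-1}(I))^{N_n/N_{n-1}}\ .
\]
\item Each $w\in\W_n(I')$ has an odd, $N_n$-periodic function
$u_w=u_w^0+y_w$, holomorphic in $\om\in\DD(I')$ and real for real $\om$, with
\[
\|F(u_w)\|_{\rho_n/2}\le N_{n+1}^{-100}\ .
\]
The four terms of $|y_w|_{\rho_n/2}$ on $\DD(I')$, and $\|\pa_\om y_w\|_0$
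on $I'$, are each at most $\frac14(1-2^{-n})\e^{0.9}$.
\item For each $\om\in\DD(I')$, all the $u_w$ have the same Cauchy data at
$s=-T/2$.
\end{enumerate}
\end{lemma}

\noindent Proof: We use induction on $n$. Write $N=N_n$ and $\rho=\rho_n$,
and fix $I\in\I_{n-1}$. Call $w$ a candidate if it is a concatenation of
$N/N_{n-1}$ words of $\W_{n-1}(I)$.

If $n=1$, let $u=u_w^0$. This is case (I) of Section 4. If $n\ge2$, let $u$
be the concatenation of the corresponding functions of level $n-1$. By (4),
$u$ is $C^1$ and $N$-periodic. By (3), it satisfies (\ref{y}) and
$\|F(u)\|_\rho\le N^{-100}$. Here we use that $r_{n-1}$ and $\rho_{n-1}/2$
both exceed $N^{-0.001}$. This is case (II).

\emph{Step 1: choice of frequencies.} Apply Lemma \ref{inv} to each
candidate. By Markov's inequality, the points of $I$ which fail to be good
for more than half of the candidates have measure at most $2N^{-0.005}|I|$.
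Divide $I$ into intervals $I'$ of length $r_n$. Keep those which contain a
point $\om_0$ that is good for at least half of the candidates. This gives
(1).

Fix such $I'$ and $\om_0$, and retain only the candidates for which $\om_0$
is good. For these, the bound of Lemma \ref{inv} holds on the disc $\DD'$ of
radius $2r_n$ concentric with $I'$. We now construct, for $\om\in\DD'$, a
function $\tilde u_w$ near $u$ with
\begin{equation}
\Pi F(\tilde u_w)=0\ . \label{gal}
\end{equation}
It is obtained from uniform contractions, so it is holomorphic in $\om$ and
real for real $\om$.

\emph{Step 2: solution of (\ref{gal}) for $n\ge2$.} On the range of $\Pi$,
the map $v\mapsto v-L^{-1}\Pi F(u+v)$ has a derivative of norm at most
$CN^{15}|v|_\rho$. It is a contraction of the ball $|v|_\rho\le2N^{-85}$.
Let $v$ be its fixed point, and put $\tilde u_w=u+v$.

\emph{Step 3: solution of (\ref{gal}) for $n=1$.} We must remove the
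artificial term $P$. For $\tau\in\mathbb C^{m_1}$ with
$|\tau|_\infty<\e^{1/2}$, put
\[
u^\tau=\sum_jw_j\chi_j(s)U_j(s-\tau_j,x)\ ,\qquad
\phi_j=w_j\chi_j(s)\pa_sU_j(s-\tau_j,x)\ .
\]
Then $|u^\tau-u|_\rho\le C|\tau|_\infty$ and $\|F(u^\tau)\|_\rho\le C\e$.
Since $\e^{1/2}N^{15}$ is small, the map
$v\mapsto v-L^{-1}(\Pi F(u^\tau+v)+Pv)$ is a contraction of a ball
$|v|_\rho\le C\e N^{15}$. Its fixed point is holomorphic in $(\tau,\om)$ and
solves
\begin{equation}
\Pi F(u^\tau+v)+Pv=0\ . \label{pin}
\end{equation}

Pair (\ref{pin}) with $\phi_j$. Dropping $\Pi$ causes an error
$O(Te^{-\rho K})=O(\e^3)$. Both $\Box u^\tau-\sin u^\tau$ and
$(\Box-\cos u^\tau)\phi_j$ are $O(\e^3)$, because they come only from the
cutoff. Expanding $F$ about $u^\tau$, we get
\[
\ip{v}{\zeta_j}\ip{\zeta_j}{\phi_j}=
\e\,[M(\theta_*+\tau_j,\om)+R_j(\tau,\om)]\ ,\qquad |R_j|\le CT\e N^{30}\ ,
\]
where $R_j$ is holomorphic and $\ip{\zeta_j}{\phi_j}\ne0$. On
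$|\tau|_\infty\le\frac12\e^{1/2}$, Cauchy's estimate along complex lines
bounds the Lipschitz constant of $R_j$ by $CT\e^{1/2}N^{30}$. Hence
\[
\tau_j\mapsto\tau_j-[M(\theta_*+\tau_j,\om)+R_j(\tau,\om)]/M'
\]
is a contraction of this polydisc. Its fixed point satisfies
$|\tau|_\infty\le\e N^{31}$, and there $Pv=0$. Thus $\tilde u_w=u^\tau+v$
solves (\ref{gal}), and $|\tilde u_w-u|_\rho\le C\e N^{31}$.

\emph{Step 4: the pigeonhole principle.} For every $n$ we have
$|\tilde u_w|_\rho+\|F(\tilde u_w)\|_\rho\le C$. By (\ref{gal}),
\begin{equation}
\|F(\tilde u_w)\|_{\rho/2}\le Ce^{-\rho K/2}\le C\exp(-N^{0.01}/2)\ .
\label{err}
\end{equation}
Let $\om'$ be the center of $I'$. Expand the Cauchy data as
\[
z_w=(\tilde u_w,\pa_s\tilde u_w)\big|_{s=-T/2}
=\sum_{k\in\mathbb Z}\sum_{l\ge0}z_{w,k,l}
\Big(\frac{\om-\om'}{r_n}\Big)^le^{ikx}\ .
\]
Since $z_w$ is holomorphic on $\DD'$,
\[
|z_{w,k,l}|\le C\,2^{-l}(1+|k|)^{-4}e^{-\rho|k|}\ .
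\]
Round the coefficients with $|k|\le K$ and $l\le N^{0.01}$ to a grid of mesh
$\exp(-N^{0.01})$. This sorts the retained words into at most
\[
\exp(CKN^{0.02})\le\tfrac12\exp(N^{0.94})
\]
classes. Let $\W_n(I')$ be a largest class. Then (2) holds.

\emph{Step 5: equalizing the Cauchy data.} Fix $w^*\in\W_n(I')$. For
$w\in\W_n(I')$, write $z_{w^*}-z_w=(d^0,d^1)$. The mesh of the grid and the
bound on the remaining coefficients give, on $\DD(I')$,
\[
\sup_k\,(1+|k|)^6e^{\rho|k|/2}\big(|d^0_k|+|d^1_k|\big)\le\exp(-N^{0.01}/3)\ .
\]
Let $\vartheta$ be a fixed cutoff, supported in $[-1,1]$ and equal to $1$
near $0$. Define $u_w$ by adding to $\tilde u_w$ the $N$-periodic extension
of
\[
\vartheta(s+T/2)\,[\,d^0+(s+T/2)d^1\,]\ .
\]
Then (4) holds. By (\ref{err}), both $|u_w-\tilde u_w|_{\rho/2}$ and
$\|F(u_w)\|_{\rho/2}$ are at most $C\exp(-N^{0.01}/3)\le N_{n+1}^{-100}$.

On $\DD(I')$, the total change $|u_w-u|_{\rho/2}$ is at most $\e N^{32}$ if
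$n=1$, and at most $N^{-84}$ if $n\ge2$. By Cauchy's estimate, its
$\om$-derivative on $I'$ obeys the same bounds multiplied by $4N^{20}$. All
these quantities are smaller than $\frac14 2^{-n}\e^{0.9}$, which proves (3).

Every smallness condition used above holds for all $n$ at once when $\e$ is
small, because $N_n\ge N_1\ge\e^{-0.001}$ and $T\le C\log N_1$. Q.E.D.

\medskip
Let $\Phi$ be the Poincar\'e map of (\ref{F}) from $s=0$ to $s=2\pi$, acting
on the odd subspace of $H^1\times L^2$. We say that a real solution $u$,
defined for all $s\in\mathbb R$, \emph{has the itinerary}
$w\in\{-1,1\}^{\mathbb Z}$ if
\begin{equation}
|u-u_w^0|_0\le\e^{0.9}\ . \label{shadow}
\end{equation}
Such a solution follows the loop $w_jU$ near $s=jT$, for every
$j\in\mathbb Z$. Let $\Sigma$ be the set of all itineraries of solutions,
and let $\Xi$ be the set of the Cauchy data of these solutions at $s=0$.

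\begin{theorem}[Chaos Theorem]\label{chaos}
Let $\frac12<c<1$ and $a=b=0$, and assume (M). Let $I_0$ and
$p=\lceil C_0\log(1/\e)\rceil$ be as in Section 3, and let $\gamma=10^{-6}$.
For every sufficiently small $\e>0$ there is a Borel set
$\mathcal O_\e\subset I_0$ with
$|I_0\setminus\mathcal O_\e|\le\e^\gamma|I_0|$, such that the following hold
for each $\om\in\mathcal O_\e$.
\begin{enumerate}
\item The set $\Xi$ is compact and invariant under $\Phi^p$. The itinerary is
a continuous factor map from $(\Xi,\Phi^p)$ onto the subshift $\Sigma$, and
\[
h_{\rm top}(\Sigma)\ge\log2-\e^\gamma\ .
\]
\item On the compact invariant set $\bigcup_{0\le i<p}\Phi^i\Xi$, the map
$\Phi$ has topological entropy at least
$(\log2-\e^\gamma)/p\ge C^{-1}/\log(1/\e)$.
\item The map $\Phi^{2p}$ has an ergodic invariant probability measure on
$\Xi$ for which the Bernoulli shift on two equally likely symbols is a
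measurable factor.
\end{enumerate}
\end{theorem}

\noindent Proof: Let $\mathcal O_\e$ consist of the points that lie in an
interval of $\I_n$ for every $n$. Lemma \ref{ind}(1) gives the measure
estimate, since $\sum_{n\ge1}2N_n^{-0.005}\le\e^\gamma$. Fix
$\om\in\mathcal O_\e$, and let $\W_n$ be the set of words attached to the
interval of $\I_n$ that contains $\om$.

We first record a compactness property. Suppose that real functions $u^{(i)}$
satisfy (\ref{shadow}) with sequences $w^{(i)}$, and that
$\|F(u^{(i)})\|_0\to0$. By the Arzel\`a-Ascoli theorem, along a subsequence,
$w^{(i)}$ converges to some $w$, and $(u^{(i)},u^{(i)}_s)$ converges in
$H^1\times L^2$, locally uniformly in $s$. The limit solves (\ref{F}). It
satisfies (\ref{shadow}) by weak lower semicontinuity of the norm.

In particular, $\Xi$ and $\Sigma$ are compact. Translation of $s$ by $T$
preserves (\ref{F}) and shifts the itinerary. The itinerary is given by
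$w_j=\mathrm{sign}\,u(jT,\pi/2)$, so it depends continuously on the point of
$\Xi$. Thus it is a factor map.

Let $\Sigma_n$ be the subshift formed by all shifts of bi-infinite
concatenations of words of $\W_n$. By Lemma \ref{ind}(2),
$\Sigma_{n+1}\subset\Sigma_n$ and
\[
h_{\rm top}(\Sigma_n)\ge\frac{\log\#\W_n}{m_n}\ge
\log2-\sum_{i=1}^nTN_i^{-0.06}\ge\log2-\e^\gamma\ .
\]
Put $\Sigma_\infty=\bigcap_n\Sigma_n$. For each $l$, compactness shows that
$\Sigma_\infty$ and $\Sigma_n$ have the same words of length $l$ when $n$ is
large. There are at least $\exp(l\,h_{\rm top}(\Sigma_n))$ such words. Hence
$h_{\rm top}(\Sigma_\infty)\ge\log2-\e^\gamma$.

Now let $w\in\Sigma_\infty$. For each $n$, decompose $w$ into words of
$\W_n$, and join the corresponding functions of Lemma \ref{ind}. Their Cauchy
data match by (4). By (3), the result $u^{(n)}$ satisfies (\ref{shadow}) and
$\|F(u^{(n)})\|_0\le N_{n+1}^{-100}$. The compactness property gives an exact
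solution with the itinerary $w$. Therefore $\Sigma_\infty\subset\Sigma$,
which proves assertion (1).

Assertion (2) follows because a factor has no more entropy than its
extension, and $h_{\rm top}(\Phi^p)=p\,h_{\rm top}(\Phi)$.

Finally, $\Phi^{2p}$ has topological entropy greater than $\log2$ on $\Xi$.
By the variational principle, it has an ergodic invariant measure of entropy
greater than $\log2$. Sinai's theorem \cite{Si64} states that an ergodic
automorphism has as a factor every Bernoulli shift of finite entropy not
exceeding its own. This proves assertion (3). Q.E.D.

\medskip
For $f=\cos$, the theorem applies near every frequency outside a discrete
set. Hence, in any bounded range of positive frequencies, the undamped
equation has positive entropy outside a set whose measure tends to $0$ with
$\e$. The same conclusion holds for $0<c<\frac12$. Choose an integer $k$ with
$\frac12<kc<1$, apply the theorem with the speed $kc$, and replace $u(t,x)$
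by $u(t,kx)$.

\end{document}
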